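\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\dmax}{\delta_{\max}}

\title{A Short Analysis of the Bidirectional Search in Networks with
  Underlying Hyperbolic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Searching from both ends is a remarkably fast way to find shortest
  paths in scale-free networks.  Bl\"asius, Freiberger, Friedrich,
  Katzmann, Montenegro-Retana, and Thieffry explained this using
  hyperbolic random graphs with parameter $\alpha \in (1/2, 1)$.  They
  showed that, with high probability, every query takes time
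  $\Ot(n^{2 - 1/\alpha} + n^{1/(2\alpha)} + \dmax)$, where $\dmax$ is
  the maximum degree.

  We derive their theorem directly from the definition of the model.
  A deterministic argument confines each search to an explicit region,
  and a Chernoff bound controls the degrees in that region.  The same
  proof improves the term $n^{2 - 1/\alpha}$ to $n^{2\alpha - 1}$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The \emph{bidirectional breadth-first search (BFS)}~\cite{pohl} finds
a shortest path by growing one ball around the start and one around
the destination until the two meet.  In the worst case it reads the
whole graph.  On real-world networks with heterogeneous degrees,
however, it tends to read only a small part~\cite{bn}.

Bl\"asius et al.~\cite{source} gave a theoretical explanation based on
hyperbolic random graphs~\cite{krioukov}, which combine a power-law
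degree distribution with high clustering.  Their main
theorem~\cite[Theorem~3.1]{source} states that, with probability
$1 - \Oh(1/n)$, a shortest path between any two vertices can be found
in time
\begin{equation}
  \label{eq:old}
  \Ot\bigl(n^{2 - 1/\alpha} + n^{1/(2\alpha)} + \dmax\bigr).
\end{equation}
The proof divides a search into two phases.  A bound on the diameter
confines the first phase to a sector, and the second is covered by
adding the neighborhoods of two hypothetical vertices.  Most of the
work then goes into summing degrees.  Both kinds of region are cut
into three radial parts, and the outermost part requires the method of
typical bounded differences.

In this paper, we avoid this work with two observations.  First, a
search cannot pass the angle of a vertex near the center of the disk
without discovering such a vertex.  This places all vertices that the
search needs to explore in a single region, described by one
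inequality, no matter how many steps it takes.  Second, each degree is
at most a logarithmic factor larger than a \emph{weight} that depends
only on the radius of the vertex.  Weights are independent, so their
sum over the region is easy to bound.  The resulting proof needs no
earlier result on hyperbolic random graphs, treats disconnected pairs
along with connected ones, and yields the stronger bound
$\Ot(n^{2\alpha - 1} + n^{1/(2\alpha)} + \dmax)$.

The algorithm does not know the coordinates of the vertices.  It
alternates between the two sides according to their total work.  Our
bound also holds for the greedy alternation used in~\cite{source}.
For that variant only, we quote the known diameter bound to count the
steps, as is done there.

\paragraph*{Related Work}

From~\cite{source} we keep the plan of letting both searches run until
they reach an inner disk whose vertices have a common neighbor, as
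well as the argument that bounds the cost of a greedy step.  Our first
observation adapts an argument of Friedrich and Krohmer~\cite{fk}, who
proved Lemma~\ref{lem:geometry}(c) below and used it to trap paths
near the boundary of the disk in narrow sectors.  Kiwi and
Mitsche~\cite{km-second} bound the second largest component in the
same way.  We apply the argument to a BFS and to the much smaller
inner disk of~\cite{source}.

Describing the model by weights is the viewpoint of Bringmann, Keusch,
and Lengler~\cite{bkl}, where comparing degrees to weights is
standard.  Sharper forms of our basic estimates are due to Gugelmann,
Panagiotou, and Peter~\cite{gpp}.  Degree sums in truncated sectors
were also studied by Kiwi and Mitsche~\cite{km-gap}.

On the algorithmic side, the greedy alternation is due to Borassi and
Natale~\cite{bn}.  Balancing the total work of the two sides is a
known idea as well; see Haeupler et al.~\cite{hhrtt} and Cerf et
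al.~\cite{cerf} for versions that alternate after each edge or vertex.
The latter obtain exact shortest paths in time $n^{1/2 + o(1)}$ in
related scale-free models, for a random pair of vertices, whereas we
consider the worst pair.  Bl\"asius and Wilhelm~\cite{bw} give
deterministic expansion conditions that imply a sublinear running
time.

\paragraph*{Outline}

Section~\ref{sec:preliminaries} introduces the model and the weights.
In Section~\ref{sec:bfs} we state the main theorem and reduce it to a
bound on one sum of degrees, which we prove in
Section~\ref{sec:concentration}.  Section~\ref{sec:conclusion}
compares the result with~\eqref{eq:old}.

\section{Preliminaries}
\label{sec:preliminaries}

We consider undirected graphs $G = (V, E)$ with $n$ vertices and
maximum degree $\dmax$.  The graph distance $d(s, t)$ is infinite if
$s$ and $t$ lie in different components.  We write $B_k(s)$ for the
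set of vertices at distance at most $k$ from $s$, and $B_\infty(s)$
for the component of $s$.  The \emph{volume} of $A \subseteq V$ is
$\vol(A) = \sum_{v \in A} \deg(v)$.  Logarithms are natural, $\Ot$
hides powers of $\log n$, and \emph{with high probability} means with
probability $1 - \Oh(1/n)$.  Throughout, $n$ is sufficiently large.

\subsection{The Hyperbolic Plane}

A point $u$ is given by its \emph{radius} $r_u$, the distance to a
fixed origin, and by its angle.  Let $\Delta(u, v) \in [0, \pi]$ be
the angular distance between $u$ and $v$.  Written with half angles,
the hyperbolic law of cosines says that the distance $\dist(u, v)$
satisfies
\begin{equation}
  \label{eq:distance}
  \cosh \dist(u, v)
  = \sin^2\Bigl(\frac{\Delta(u, v)}{2}\Bigr) \cosh(r_u + r_v)
  + \cos^2\Bigl(\frac{\Delta(u, v)}{2}\Bigr) \cosh(r_u - r_v).
\end{equation}
For fixed radii, the distance is thus non-decreasing in
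$\Delta(u, v)$.  We also use that hyperbolic disks are convex.

\subsection{Hyperbolic Random Graphs}

Fix constants $\alpha \in (1/2, 1)$ and $C \in \mathbb{R}$, and let
$R = 2\log n + C$.  The vertices of a \emph{hyperbolic random graph}
are $n$ independent points.  Each has a uniform angle and,
independently, a radius with density
$\alpha \sinh(\alpha r) / (\cosh(\alpha R) - 1)$ on $[0, R]$.  The
edges are the pairs at hyperbolic distance at most $R$.  All hidden
constants below depend only on $\alpha$ and $C$.

Let $N = e^{R/2} = \Theta(n)$.  The \emph{weight} of a vertex $v$ is
$w_v = e^{(R - r_v)/2} \in [1, N]$.  The next lemma contains all the
geometry we need.

\begin{lemma}
  \label{lem:geometry}
  Let $u$ and $v$ be distinct vertices.
  \begin{enumerate}
  \item[(a)] If $w_u w_v \ge N$, then $u$ and $v$ are adjacent.
  \item[(b)] If $u$ and $v$ are adjacent, then
    $\Delta(u, v) \le 5 w_u w_v / N$.
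  \item[(c)] If $u$ and $v$ are adjacent, then $u$ is adjacent to
    every vertex $z \ne u$ with $w_z \ge w_v$ and
    $\Delta(u, z) \le \Delta(u, v)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Note that $w_u w_v / N = e^{(R - r_u - r_v)/2}$.  So (a) follows
  from $\dist(u, v) \le r_u + r_v$.  For (b),
  Equation~\eqref{eq:distance} and $\sin(x/2) \ge x/\pi$ on $[0, \pi]$
  give $e^R \ge \cosh R \ge (\Delta(u, v)/\pi)^2 e^{r_u + r_v}/2$, and
  we have $\sqrt{2}\pi < 5$.  For (c), the disk of radius $R$ around
  $u$ contains $v$, and hence also the point with the radius of $v$
  and the angle of $z$.  It contains the origin, too, and $z$ lies on
  the segment between these two points.
\end{proof}

Let $w$ be the weight of a vertex.  For $1 \le x \le N$, the identity
$\cosh y - 1 = e^y (1 - e^{-y})^2 / 2$ yields
\begin{equation}
  \label{eq:tail}
  \Pr[w \ge x]
  = \frac{\cosh(\alpha(R - 2\log x)) - 1}{\cosh(\alpha R) - 1}
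  = x^{-2\alpha}
    \left( \frac{1 - (x/N)^{2\alpha}}{1 - N^{-2\alpha}} \right)^2.
\end{equation}
Thus $\Pr[w \ge x] \le x^{-2\alpha}$ for all $x > 0$, and
$\Pr[w \ge x] \ge x^{-2\alpha}/2$ if $1 \le x = o(n)$.  Since
$1/2 < \alpha < 1$, integrating the upper bound gives
\begin{equation}
  \label{eq:moments}
  \E[w] \le 1 + \int_1^\infty x^{-2\alpha}\,\mathrm{d}x = \Oh(1),
  \qquad
  \E[w^2 \mathbf{1}_{w < y}] \le \int_0^y 2x^{1 - 2\alpha}\,\mathrm{d}x
  = \Oh(y^{2 - 2\alpha}).
\end{equation}
Our only concentration tool is the following form of the Chernoff
bound.

\begin{lemma}
  \label{lem:chernoff}
  If $X$ is a sum of independent random variables $X_i \in [0, b]$,
  then $X \le 2\E[X] + 2b\log n$ with probability at least
  $1 - n^{-2}$.
\end{lemma}
\begin{proof}
  As $e^x \le 1 + 2x$ on $[0, 1]$, we have
  $\E[e^{X/b}] \le \prod_i (1 + 2\E[X_i]/b) \le e^{2\E[X]/b}$.  Now
  apply Markov's inequality to $e^{X/b}$.
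\end{proof}

\section{Bidirectional Breadth-First Search}
\label{sec:bfs}

Our goal is the following theorem.  It implies the
bound~\eqref{eq:old}, because
$2\alpha - 1 = \alpha(2 - 1/\alpha) < 2 - 1/\alpha$.

\begin{theorem}
  \label{thm:main}
  Let $G$ be a hyperbolic random graph.  With high probability, for
  all pairs of vertices $s, t$ simultaneously, the bidirectional BFS
  finds a shortest path from $s$ to $t$, or reports that there is
  none, in time $\Ot(n^{2\alpha - 1} + n^{1/(2\alpha)} + \dmax)$.
  This holds for both the cumulative and the greedy alternation
  strategy.
\end{theorem}

Section~\ref{sec:alternation} defines the two strategies and shows
that it suffices to find balls of small volume around $s$ and $t$ that
nearly touch.  Section~\ref{sec:hyperbolic} provides these balls.

\subsection{Alternation Strategies}
\label{sec:alternation}

Let $L_i(s)$ be the set of vertices at distance exactly $i$ from $s$.
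In state $(i, j)$, initially $(0, 0)$, the bidirectional BFS has
discovered $B_i(s)$ and $B_j(t)$.  A \emph{forward step} scans the
adjacency lists of $L_i(s)$, at \emph{cost} $\vol(L_i(s))$, and
increments $i$.  A \emph{backward step} does the same for $t$ and $j$.
The algorithm stops once the two balls intersect.  At that moment
$i + j = d(s, t)$, and any common vertex yields a shortest path.  It
also stops if $L_i(s)$ or $L_j(t)$ is empty, in which case there is no
path.

The \emph{cumulative strategy} takes a forward step if
$\vol(B_i(s)) \le \vol(B_j(t))$, and a backward step otherwise.  The
\emph{greedy strategy} compares $\vol(L_i(s))$ and $\vol(L_j(t))$
instead.  Both only add up the degrees of discovered vertices, so the
running time is the total cost, up to at most a logarithmic factor for
bookkeeping.

\begin{lemma}
  \label{lem:alternation}
  Let $s, t$ be vertices of any graph, and let
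  $k, \ell \in \{0, 1, \dots, \infty\}$ satisfy
  $d(s, t) \le k + \ell + 2$.  If $B_k(s)$ and $B_\ell(t)$ each have
  volume at most $F$, then the cumulative strategy has total cost at
  most $2F$, and each step of the greedy strategy costs at most $F$.
\end{lemma}
\begin{proof}
  If a step is taken in state $(i, j)$, then $i + j < d(s, t)$, so
  $i \le k$ or $j \le \ell$.  Hence
  $\min\{\vol(B_i(s)), \vol(B_j(t))\} \le F$.  After a cumulative
  step, the side that moved has spent exactly this minimum in total,
  so neither side ever spends more than $F$.  A greedy step costs at
  most this minimum.
\end{proof}

\subsection{The Search Space in Hyperbolic Random Graphs}
\label{sec:hyperbolic}

We use two weight thresholds and one angle, namely
\[
  M = \Bigl(\frac{n}{2\log n}\Bigr)^{1/(2\alpha)}, \qquad
  W = \frac{N}{M}, \qquad
  \gamma = \frac{16\pi W^{2\alpha} \log n}{n}
         = \Theta(n^{2\alpha - 2} \log^2 n).
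\]
Both $M$ and $W$ tend to infinity and are $o(n)$, while
$\gamma = o(1)$.  Call a vertex a \emph{hub} if its weight is at least
$M$, and \emph{heavy} if its weight is at least $W$.  By
Lemma~\ref{lem:geometry}(a), a hub is adjacent to every heavy vertex
other than itself.  Call a vertex $s$ \emph{fenced} if there is a
heavy vertex within angle $\gamma$ of $s$ in the clockwise direction,
and also one in the counterclockwise direction.

\begin{lemma}
  \label{lem:existence}
  With high probability, there is a hub and every vertex is fenced.
\end{lemma}
\begin{proof}
  By Equation~\eqref{eq:tail}, each vertex is a hub with probability
  at least $M^{-2\alpha}/2 = (\log n)/n$.  So there is none with
  probability at most $e^{-\log n} = 1/n$.  Now fix a vertex $s$, its
  position, and a direction.  Each other vertex is heavy and within
  angle $\gamma$ of $s$ in that direction with probability at least
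  $\frac{\gamma}{2\pi} \cdot W^{-2\alpha}/2 = 4(\log n)/n$.  All
  $n - 1$ of them fail with probability at most $n^{-2}$.  Take a
  union bound over the $2n$ choices of vertex and direction.
\end{proof}

Let $k_s$ be the graph distance from $s$ to the nearest heavy vertex,
with $k_s = \infty$ if none can be reached.  The following
deterministic lemma is the main step.  It confines the ball of radius
$k_s$ to the set
\[
  U_s = \{u \in V \mid \Delta(s, u) \le \gamma + 5 w_u / M\}.
\]

\begin{lemma}
  \label{lem:fence}
  If $s$ is fenced, then $B_{k_s}(s) \subseteq U_s$.
\end{lemma}
\begin{proof}
  The rays from the origin through the two heavy vertices that fence
  $s$ bound a closed sector $S$ containing $s$, all of whose points
  are within angle $\gamma$ of $s$.  We claim that every vertex $v$
  with $d(s, v) < k_s$ lies in $S$.

  Otherwise, let $v$ be a counterexample with minimum $d(s, v)$, and
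  let $u \in S$ be its predecessor on a shortest path from $s$.
  Neither $u$ nor $v$ is heavy.  The shorter arc from the angle of $u$
  to the angle of $v$ leaves $S$, so it contains the angle of one of
  the two heavy vertices, say $z$.  Then
  $\Delta(u, z) \le \Delta(u, v)$ and $w_z > w_v$, so $u$ is adjacent
  to $z$ by Lemma~\ref{lem:geometry}(c).  This gives
  $d(s, z) \le d(s, v) < k_s$, a contradiction.

  Clearly $s \in U_s$.  Every other vertex $u \in B_{k_s}(s)$ has a
  neighbor $v$ with $d(s, v) < k_s$.  This neighbor lies in $S$ and
  has weight less than $W = N/M$.  By Lemma~\ref{lem:geometry}(b),
  \[
    \Delta(s, u) \le \Delta(s, v) + \Delta(v, u)
    \le \gamma + 5 w_u / M. \qedhere
  \]
\end{proof}

It remains to sum the degrees in $U_s$, which we do in
Section~\ref{sec:concentration}.

\begin{lemma}
  \label{lem:volume}
  With high probability,
  $\vol(U_s) = \Oh((\gamma n + M \log n + \dmax) \log n)$ for all
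  vertices $s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Assume the events of Lemmas~\ref{lem:existence}
  and~\ref{lem:volume}.  By Lemma~\ref{lem:fence}, all balls
  $B_{k_s}(s)$ have volume at most
  \[
    F = \Oh\bigl(n^{2\alpha - 1} \log^3 n + n^{1/(2\alpha)} \log^2 n
        + \dmax \log n\bigr).
  \]
  As there is a hub, any two heavy vertices have distance at most $2$.
  Hence $d(s, t) \le k_s + k_t + 2$ for all $s$ and $t$, trivially so
  if $k_s$ or $k_t$ is infinite.  By Lemma~\ref{lem:alternation}, the
  cumulative strategy costs at most $2F$, which proves the theorem for
  this strategy.

  For the greedy strategy, let $D$ be the largest diameter of a
  component.  Each side takes at most $D + 1$ steps, so the cost is at
  most $2(D + 1)F$.  Friedrich and Krohmer~\cite{fk} showed that, with
  high probability, the diameter of the largest component and the
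  sizes of all other components are $\Oh((\log n)^{1/(1 - \alpha)})$.
  Thus $D = \Ot(1)$.
\end{proof}

\section{Concentration of the Sum of Vertex Degrees}
\label{sec:concentration}

Once $s$ is placed, whether $u$ belongs to $U_s$ depends only on the
position of $u$.  Replacing degrees by weights therefore leaves a sum
of independent terms.

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
  Given the position of a vertex $s$ and the weight of a vertex
  $u \ne s$, the angle $\Delta(s, u)$ is uniform on $[0, \pi]$.  So it
  is at most $x$ with probability at most $x$.  We apply
  Lemma~\ref{lem:chernoff} to three kinds of sums.
  \begin{enumerate}
  \item The number of hubs has expectation at most
    $n M^{-2\alpha} = 2\log n$.  Taking $b = 1$, there are at most
    $6 \log n$ hubs.
  \item Given the position of $s$, its degree is a sum of independent
    indicators.  By Lemma~\ref{lem:geometry}(b)
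    and~\eqref{eq:moments}, its expectation is at most
    $5 n w_s \E[w] / N = \Oh(w_s)$.  Taking $b = 1$ and using
    $w_s \ge 1$, we get $\deg(s) = \Oh(w_s \log n)$.
  \item Let $X_s$ be the total weight of the vertices in
    $U_s \setminus \{s\}$ that are not hubs.  Given the position of
    $s$, this is a sum of independent terms in $[0, M]$, one for each
    $u \ne s$.  By~\eqref{eq:moments}, its expectation is at most
    \[
      n \, \E\bigl[w (\gamma + 5w/M) \mathbf{1}_{w < M}\bigr]
      = \Oh(\gamma n + n M^{1 - 2\alpha})
      = \Oh(\gamma n + M \log n).
    \]
    Taking $b = M$, we get $X_s = \Oh(\gamma n + M \log n)$.
  \end{enumerate}
  As $s$ ranges over $V$, these are $2n + 1$ bounds, each failing with
  probability at most $n^{-2}$.  With high probability all of them
  hold.  We bound the degrees of $s$ and of the hubs by $\dmax$, and
  all other degrees in $U_s$ by the second item.  This gives
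  \[
    \vol(U_s) \le (1 + 6\log n)\,\dmax + \Oh(X_s \log n)
    = \Oh\bigl((\gamma n + M\log n + \dmax)\log n\bigr). \qedhere
  \]
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Each term in Theorem~\ref{thm:main} has a simple meaning.  The term
$n^{2\alpha - 1}$ accounts for the sector between the two heavy
vertices that fence the start, $n^{1/(2\alpha)}$ for the vertices one
step beyond it, and $\dmax$ for the logarithmically many hubs.

Bl\"asius et al.~\cite{source} suggested, without claiming a proof,
that their term $n^{2 - 1/\alpha}$ is essentially tight, since a
single edge outside the inner disk can span a sector with that many
vertices.  However, an edge that long passes a heavy vertex, and the
search then finds this vertex as well.  As
$\dmax = n^{1/(2\alpha) + o(1)}$ with probability
$1 - o(1)$~\cite{gpp}, Theorem~\ref{thm:main} improves~\eqref{eq:old}
by a polynomial factor for every $\alpha \in (3/4, 1)$.  The range in
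which the exponent is that of the maximum degree grows from
$\alpha \le 3/4$ to $\alpha \le (1 + \sqrt{5})/4 \approx 0.809$.  For
larger $\alpha$ we do not claim that $n^{2\alpha - 1}$ is tight, as we
charge the search for a whole sector that it need not explore.

\end{document}
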